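\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Cusps and the topological type of map germs to the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 58K15, 32S50; Secondary 32S55, 57R52}
\keywords{Finitely determined germs, discriminant Milnor number, Seifert form, distinguished bases}

\begin{document}

\begin{abstract}
Gaffney and Mond proved that the numbers of cusps and double folds of a finitely determined germ $(\C^2,0)\to(\C^2,0)$ are topological invariants. We prove the same for germs $(\C^3,0)\to(\C^2,0)$. In high source dimension, we turn any two weighted homogeneous singularities with the same Seifert form into topologically equivalent finitely determined germs to the plane, and we compute the difference of their cusp numbers. This gives equivalent germs whose special fibers have different multiplicities. It also reduces a counterexample to the invariance of the cusp number to one explicit rank computation, which is not carried out here. For singular sources we show that invariance fails already for surfaces.
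\end{abstract}

\maketitle

\section{Introduction}

\subsection{Summary of the results}
Let $f:(\C^n,0)\to(\C^2,0)$ be a finitely determined holomorphic germ. A stable perturbation of $f$ has $c(f)$ cusps and $d(f)$ double folds. Its discriminant is homotopy equivalent to a wedge of $\mu_\Delta(f)$ circles, where $\mu_\Delta(f)$ is the \emph{discriminant Milnor number} of Damon and Mond \cite{DM}. Two germs are \emph{topologically equivalent} if they differ by homeomorphisms of the source and the target. We ask whether such germs have the same three numbers.

\begin{theorem}[see Theorem \ref{thm:three}]\label{th:A}
For finitely determined germs $(\C^3,0)\to(\C^2,0)$, the numbers $c$, $d$ and $\mu_\Delta$ are topological invariants.
\end{theorem}

In high dimensions the topological type carries much less information. For a weighted homogeneous polynomial $g$, normalized to have degree $1$, let $\alpha(g)$ be the sum of the weights.

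\begin{theorem}[see Section \ref{s:main}]\label{th:B}
Let $g,g'$ be weighted homogeneous isolated singularities in the same number of variables, with isomorphic integral Seifert forms. There are a sum $h$ of powers of new variables, with exponents at least $3$, and weighted homogeneous finitely determined germs $f,f':(\C^n,0)\to(\C^2,0)$ such that:
\begin{enumerate}
\item $f$ and $f'$ are topologically equivalent;
\item their fibers over $0$ are the hypersurfaces $g+h=0$ and $g'+h=0$;
\item $c(f)-c(f')$ is a positive multiple of $\alpha(g')-\alpha(g)$.
\end{enumerate}
\end{theorem}

Applying this to the polynomials of the preprint \cite{OAI} gives two corollaries. Nothing else in the paper depends on that preprint.

\begin{corollary}\label{co:C}
There are topologically equivalent weighted homogeneous finitely determined germs $(\C^n,0)\to(\C^2,0)$ whose fibers over $0$ have multiplicities $2$ and $3$.
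\end{corollary}

\begin{corollary}[conditional]\label{co:D}
If the finite linear system \eqref{eq:R} of Section \ref{s:main} has a solution, then for some $n$ none of $c$, $d$, $\mu_\Delta$ is a topological invariant of finitely determined germs $(\C^n,0)\to(\C^2,0)$.
\end{corollary}

The hypothesis holds if an explicit $868\times896$ integer matrix has maximal rank. \emph{We have not computed this rank.} So for smooth sources the failure of invariance is reduced to a finite check, but it is not proved. For complete intersection sources, Example \ref{ex:icis} is an unconditional counterexample.

\subsection{The context of the results}
Fukuda and Ishikawa \cite{FI} showed that the parity of the number of cusps is a topological invariant of real plane-to-plane germs. In the complex case, Gaffney and Mond \cite{GM} expressed $c$ and $d$ through the degree and the Milnor numbers of the critical curve and the discriminant. Both curves are plane, so invariance follows. For $n\geq3$ the critical curve has higher codimension, and its embedded topology no longer determines its Milnor number. As far as we know, the question was open for every $n\geq3$. For germs $(\C^2,0)\to(\C^3,0)$, the analogous invariance was proved by Fern\'andez de Bobadilla, Pe\~nafort and Sampaio \cite{FPS}, building on N\'emethi and Pint\'er \cite{NP}.

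Our proof of Theorem \ref{th:A} reads $c(f)$ from the framing of the fibers by a Hamiltonian vector field. This framing was used to study the monodromy of plane curves in \cite{PS}.

In high dimensions, the Seifert form classifies isolated hypersurface singularities topologically. This is how \cite{OAI} answers Zariski's multiplicity question. A finitely determined germ to the plane records more, namely a morsification of its special fiber and a loop of such morsifications. We handle the morsification by a stabilization argument for Hurwitz moves, in the spirit of the Conway--Parker theorem (see \cite{FV}) and of \cite{Au}. We handle the loop by showing that the remaining obstruction has finite order.

\subsection{Structure of the article}
Section \ref{s:prel} collects the tools, and Section \ref{s:three} proves Theorem \ref{th:A}. The algebraic and the topological halves of Theorem \ref{th:B} occupy Sections \ref{s:bases} and \ref{s:homeo}. They are combined in Section \ref{s:main}. Section \ref{s:ex} gives the example with singular source.

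\section{Preliminaries}\label{s:prel}

\subsection{Map germs and their invariants}
We refer to \cite{MN} for the general theory. By the Mather--Gaffney criterion, $f$ is finitely determined if and only if, away from the origin, a small representative has only folds and is injective on its critical set $\Sigma$. Put $\Delta=f(\Sigma)$ and $Y=f^{-1}(0)$.

\begin{lemma}\label{le:formulas}
Let $n\geq3$ and let $f$ be singular. Then
\[
3c+2d=\mu(\Delta)+\mu(Y)-1,\qquad 2\mu_\Delta+c=\mu(\Delta)-\mu(Y)+1 .
\]
The right-hand sides are topological invariants. Hence two topologically equivalent germs agree either in all of $c,d,\mu_\Delta$ or in none.
\end{lemma}

\begin{proof}
The perturbed discriminant $\Delta_s$ has $c$ cusps and $d$ nodes, so
\[
1-\mu_\Delta=\chi(\Delta_s)=1-\mu(\Delta)+2c+d.
\]
The fibers over smooth points of $\Delta_s$ have total Milnor number $1$, and those over cusps and nodes have total Milnor number $2$. The source is contractible, so computing its Euler characteristic fiberwise gives $\mu(Y)=\chi(\Delta_s)+c+d$. The two formulas follow.

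The Milnor number of the fiber through a point is the rank of the map of reduced homology groups induced by $f^{-1}(t)\cap U\subset f^{-1}(t)\cap U'$. Here $U\subset U'$ are successively small neighborhoods of the point, and $t$ is a nearby generic value. This description is topological. It determines $\mu(Y)$ and $\Sigma$, hence also the embedded plane curve $\Delta$ and $\mu(\Delta)$.
\end{proof}

\subsection{Seifert lattices}\label{ss:lattices}
Let $L$ be a free abelian group of finite rank with a bilinear form $\chi$. An ordered basis $e$ is \emph{exceptional} if $\chi(e_i,e_i)=1$ and $\chi(e_j,e_i)=0$ for $j>i$. If such a basis exists, we call $L$ a \emph{Seifert lattice}. Put
\[
(x,y)=\chi(x,y)+\chi(y,x),\qquad s_x(y)=y-(x,y)x .
\]
Two vectors are \emph{orthogonal} if $\chi$ vanishes on them in both orders.

A \emph{mutation} replaces consecutive basis vectors $x,y$ by $y-\chi(x,y)x,\ x$. We write $e\sim e'$ if $e$ and $e'$ are related by mutations, their inverses and changes of sign. Given $e$, a \emph{partial basis} is a subsequence of a basis equivalent to $e$. A \emph{vanishing vector} is a partial basis of length one. A partial basis can be moved to the front by mutating only the other vectors. So mutations of a partial basis are again partial bases.

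We use the following classical facts, see \cite{AGV,Eb}.
\begin{enumerate}
\item[(a)] The Milnor lattice of an isolated singularity is a Seifert lattice, where $\chi$ is the Seifert form with a normalization that depends only on the number of variables. The distinguished bases form one class for $\sim$. Their Gram matrices are called \emph{distinguished matrices}.
\item[(b)] Up to sign, the vectors of a distinguished basis $e$ lie in one orbit of the group generated by the $s_{e_i}$.
\item[(c)] The tensor product of distinguished bases is a distinguished basis of the Thom--Sebastiani sum (Gabrielov).
\item[(d)] The lattice $A_r$ of $z^{r+1}$ has a distinguished basis whose only non-zero off-diagonal pairings are $\chi(a_i,a_{i+1})=1$.
\end{enumerate}

\subsection{Diffeomorphism groups}
The next lemma is a standard consequence of surgery and pseudoisotopy theory.

\begin{lemma}\label{le:torsion}
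Let $\nu\equiv3\pmod 4$ be large. Let $F$ be a compact $(\nu-1)$-connected $2\nu$-manifold whose boundary $K$ is a homotopy sphere. Then $\pi_1\Diff(K)$, $\pi_1\Diff_\partial(F)$ and $\pi_2\Diff_\partial(F)$ are torsion groups.
\end{lemma}

\begin{proof}
Let $j\in\{1,2\}$. We compare homotopy automorphisms, block diffeomorphisms and diffeomorphisms of $F$, all relative to $K$.

The manifold $F$ is obtained from $K$ by attaching cells of dimensions $\nu$ and $2\nu$. It is homotopy equivalent to a wedge of $\nu$-spheres, so its rational homotopy lies in the degrees $\nu,2\nu-1,3\nu-2,\dots$. Thus $\pi_{\nu+j}(F)$ and $\pi_{2\nu+j}(F)$ are finite, and so is $\pi_j$ of the space of homotopy automorphisms.

The difference with block diffeomorphisms is measured by the structure group of $F\times D^{j+1}$. In the surgery sequence \cite{Wa70} the top cell cancels the $L$-groups rationally. What remains is $H^\nu(F,K;\Q)\otimes\pi_{\nu+j+1}(G/O)$, which vanishes because $4\nmid\nu+j+1$.

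By Hatcher's spectral sequence \cite{Ha}, the passage to diffeomorphisms involves the groups $\pi_q$, $q\leq2$, of the concordance spaces of $F\times I^p$. For large $\nu$ these are rationally $K_{q+2}(\Z)\otimes\Q$ \cite{Ig,Wd}, which is zero \cite{Bo}.

Finally, $\Diff(K)$ fibers over the frame bundle of $K$ with fiber $\Diff_\partial(D^{2\nu-1})$. Both have torsion fundamental groups, the second by \cite{FH}.
\end{proof}

\section{Germs from three-space}\label{s:three}

For $f=(f_1,f_2):(\C^3,0)\to(\C^2,0)$ consider
\[
v=\nabla f_1\times\nabla f_2,\qquad R=\tr\big((Dv)^2\big).
\]
The holomorphic vector field $v$ is tangent to the fibers and vanishes exactly on $\Sigma$. Near a fold point the fiber consists of two discs. On them $v$ has eigenvalues $\pm\lambda\neq0$, and $R=2\lambda^2$.

\begin{lemma}\label{le:R}
If $f$ is finitely determined, then $c(f)=\sum_\gamma\ord_\gamma R$, where $\gamma$ runs over the branches of $\Sigma$.
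\end{lemma}

\begin{proof}
Changes of coordinates multiply $v$, and hence $R|_\Sigma$, by units. For the cusp $(x,y^3+xy+z^2)$, the function $R|_\Sigma$ is a non-zero multiple of the parameter $y$ of $\Sigma$. So on the smooth critical curve of a stable perturbation, $R$ has simple zeros at the cusps and no other zeros. Their number is the winding number of $R$ along the boundary of the curve, which the perturbation does not change.
\end{proof}

\begin{theorem}\label{thm:three}
Topologically equivalent finitely determined germs $f,f':(\C^3,0)\to(\C^2,0)$ have the same $c$, $d$ and $\mu_\Delta$.
\end{theorem}

\begin{proof}
The homeomorphism $H$ of the source maps each branch $\gamma$ of $\Sigma$ to a branch $\gamma'$ of $\Sigma'$. By Lemmas \ref{le:formulas} and \ref{le:R} it is enough to show that $\ord_\gamma R=\ord_{\gamma'}R'$.

Let $o(s)$, $s\in S^1$, be a small loop going twice around the origin in $\gamma$. We can choose continuously one of the two discs of the fiber at $o(s)$, together with a holomorphic coordinate $\zeta$ centered at $o(s)$. The eigenvalue $\lambda(s)$ of $v$ on this disc has winding number $\ord_\gamma R$.

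Let $a(s)$ and $b(s)$ be the points $\zeta=\epsilon_1$ and $\zeta=\epsilon_1+\epsilon_2$, with $0<\epsilon_2\ll\epsilon_1\ll1$. Let $\tau(s)$ be the small complex time in which $v$ flows from $a(s)$ to $b(s)$. Up to a factor close to $1$, it equals $\epsilon_2/(\lambda(s)\epsilon_1)$. So $\tau$ has winding number $-\ord_\gamma R$.

After shrinking the discs, $H$ maps them into a similar family for $f'$, with coordinate $\zeta'$ and eigenvalue $\lambda'$. The winding number of $\lambda'$ is $\pm\ord_{\gamma'}R'$. Up to a factor close to $1$, the time $\tau'(s)$ in which $v'$ flows from $H(a)$ to $H(b)$ is
\[
\frac1{\lambda'}\cdot\frac{\zeta'(H(b))-\zeta'(H(a))}{\zeta'(H(a))-\zeta'(H(o))}.
\]
The pairs of distinct points $(t\epsilon_1,\ \epsilon_1+t\epsilon_2)$, $0\leq t\leq1$, deform $(o,a)$ into $(a,b)$. Hence the second factor has winding number zero, and $\tau'$ has winding number $\mp\ord_{\gamma'}R'$.

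The complement of the curve $\Sigma$ in a small ball is simply connected. So $a$ extends to a map of $D^2$ into this complement. For $z\in D^2$ and small $\sigma\in\C$, let $T(z,\sigma)$ be the time in which $v'$ flows from $H(a(z))$ to $H(\exp(\sigma v)a(z))$. The function $T$ is continuous, injective in $\sigma$, and zero at $\sigma=0$. Thus it induces $\pm1$ from the fundamental group of $D^2\times\{0<|\sigma|<\epsilon\}$ to that of $\C^*$.

Since $\tau'(s)=T(s,\tau(s))$, the two orders agree up to sign. Both are non-negative, so they are equal.
\end{proof}

\section{Distinguished bases of Thom--Sebastiani sums}\label{s:bases}

The aim of this section is the following statement.

\begin{proposition}\label{pr:bases}
Let $e,e'$ be exceptional bases of a Seifert lattice $L$, both with property \textup{(b)} of Section \ref{ss:lattices}. There is $r\geq1$ such that, for all large $N$, the standard basis $a$ of $A_{2r}\otimes A_2^{\otimes N}$ satisfies $e\otimes a\sim e'\otimes a$.
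\end{proposition}

We first show that several copies of $e$ can be changed into $e'$ with the help of auxiliary vectors. Then we find these vectors inside the tensor product.

\subsection{Blocks and labels}\label{ss:blocks}
Let $b$ be an exceptional basis of $B$, and let $e^1,e^2,\dots$ be exceptional bases of $L$. Then $(e^1\otimes b_1,e^2\otimes b_2,\dots)$ is an exceptional basis of $L\otimes B$. We call $e^i$ the \emph{label} of the block $L\otimes b_i$.

Mutating $x\otimes b_{i+1}$ across the $i$-th block gives the unique vector $y\in x\otimes b_{i+1}+L\otimes b_i$ with $\chi(L\otimes b_i,y)=0$. This vector is $x\otimes(b_{i+1}-\chi(b_i,b_{i+1})b_i)$. Hence every mutation of $b$ lifts to $L\otimes B$, and it permutes the labels.

If $\chi(b_1,b_2)=1$, three mutations give
\[
(b_1,b_2)\mapsto(b_2-b_1,b_1)\mapsto(b_2,b_2-b_1)\mapsto(-b_1,b_2),
\]
and the two labels are interchanged. We call this an \emph{exchange}. It applies to any two consecutive blocks paired by $\chi(x,y)=\chi(\varphi x,y)$, where $\varphi$ is an isometry from the first to the second. The labels are then transported by $\varphi^{\pm1}$.

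\subsection{Auxiliary vectors}
For exceptional bases $b,b'$ of $\Lambda$, write $b\approx b'$ if some Seifert lattice containing $\Lambda$ has an exceptional basis $(b,c)$ with $(b,c)\sim(b',c)$. We call $c$ a \emph{tail}. The relation is transitive, because two tails can be adjoined so that they are orthogonal to each other.

\begin{lemma}\label{le:comm}
If $\varphi$ lies in the commutator subgroup of $\Aut(\Lambda,\chi)$, then $b\approx\varphi(b)$.
\end{lemma}

\begin{proof}
We may assume $\varphi=[\beta,\gamma]$. Take copies $\Lambda_0=\Lambda,\Lambda_1,\dots,\Lambda_4$, in this order. Pair $\Lambda_0$ with each of $\Lambda_2,\Lambda_3,\Lambda_4$ through the identity. Pair $\Lambda_1$ with them through $1,\beta,\gamma$, respectively. Let all other pairs of blocks be orthogonal.

Each of the six paired couples can be made consecutive by moving orthogonal blocks. The six exchanges act on the labels through a subgroup of the wreath product $\Aut(\Lambda)\wr S_5$. This subgroup contains $S_5$. Hence it contains $(\beta,\beta^{-1},1,1,1)$ and $(\gamma,1,\gamma^{-1},1,1)$, whose commutator is $(\varphi,1,1,1,1)$.
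\end{proof}

\begin{lemma}\label{le:stable}
For exceptional bases $e,e'$ of $L$, there is $r\geq1$ such that $(e,\dots,e)\approx(e',\dots,e')$ in the orthogonal sum $L^{\oplus r}$.
\end{lemma}

\begin{proof}
\emph{Step 1: a relation in a group.} The map $x\mapsto(x,\chi(x,\cdot))$ embeds $L$, with its symmetric form, in the hyperbolic lattice $L\oplus L^*$. Let $V$ be the sum of this lattice and many hyperbolic planes. A \emph{root} is a vector of square $2$. Let $\Gamma$ be the group generated by the reflections in roots. It has finite index in $O(V)$ and is transitive on roots, by theorems of Kneser and Eichler (see \cite{GHS}). For $V$ of large rank, $H_2(\Gamma;\Q)=0$ by \cite{Bo}.

Let $\widehat\Gamma$ have generators $t_x=t_{-x}$ indexed by the roots, and relations $t_xt_y=t_{s_xy}t_x$. The kernel $Z$ of $\widehat\Gamma\to\Gamma$ is central, and $H_1(\widehat\Gamma)=\Z$ is given by word length.

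The product $s_{e_1}\cdots s_{e_\mu}$ sends $x\in V$ to $x-x^*$, where $x^*\in L$ is defined by
\begin{equation}\label{eq:cox}
\chi(z,x^*)=(z,x)\quad\text{for all }z\in L .
\end{equation}
So this product does not depend on the exceptional basis. Hence $t_e=t_{e_1}\cdots t_{e_\mu}$ and $t_{e'}$ differ by an element of $Z$ of length zero. By the exact sequence $H_2(\Gamma)\to Z\to H_1(\widehat\Gamma)$, this element has finite order. Thus $t_e^k=t_{e'}^k$ for some $k\geq1$.

\emph{Step 2: a relation between words.} Consider the monoid of words in roots, modulo signs and the moves $(x,y)\mapsto(s_xy,x)$. The group $\Gamma$ acts on it letter by letter. If $\bar w$ denotes the image of a word $w$ in $\Gamma$, then
\[
wu=\bar w(u)\,w=u\,\bar u^{-1}(w).
\]
These identities show that ``$wu=w'u$ for some $u$'' is a congruence. They also show that the quotient is cancellative and that any two of its elements have a common right multiple. By Ore's theorem the quotient embeds in a group, in which the relations of $\widehat\Gamma$ hold. Therefore $e^ku=e'^ku$ in the monoid, for some word $u$.

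We may lengthen $u$ on the right. So we assume that its letters span $V$ and that its length is at least $\operatorname{rank}V+4$. We also assume that the image of $e^ku$ in $\Gamma$ has no eigenvalue $1$. Such elements exist, because $\Gamma$ contains a finite index subgroup of the general linear group of a Lagrangian summand of $V$.

\emph{Step 3: the remaining isometry.} Write $e^ku=(x_1,\dots,x_q)$. Let $\Lambda$ have an exceptional basis $b$ with $\chi(b_i,b_j)=(x_i,x_j)$ for $i<j$. Define $\pi:\Lambda\to V$ by $\pi(b_i)=x_i$. The lattice $\Lambda$ begins with $k$ copies of $L$ labeled $e$. Let $b'$ be obtained from $b$ by relabeling them with $e'$.

By Step 2, some basis $b''\sim b$ has $\pi(b'')=\pi(b')$. The Gram matrix of an exceptional basis is determined by its image under $\pi$. So $b'=\varphi(b'')\sim\varphi(b)$ for an element $\varphi$ of
\[
G=\{\varphi\in\Aut(\Lambda,\chi):\pi\varphi=\pi\}.
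\]

Put $C=s_{b_1}\cdots s_{b_q}$. Formula \eqref{eq:cox}, applied to $\Lambda$, gives $\chi(x,Cy)=-\chi(y,x)$. So $C$ commutes with $G$. It is the identity on $\ker\pi$, which is the radical of $(\,,)$, and it has no eigenvalue $1$ on $V$. Hence $\Lambda_\Q$ is the orthogonal sum of $(\ker\pi)_\Q$ and $(C-1)\Lambda_\Q$.

The form $\chi$ is symplectic on the first summand, and $G$ acts trivially on the second. It follows that $G$ is a congruence subgroup of $\operatorname{Sp}(\ker\pi)$. Since $\ker\pi$ has rank at least $4$, the group $G$ has property (T), and so its abelianization is finite \cite{BHV}.

Choose $l$ with $\varphi^l\in[G,G]$. Modulo commutators in $\Aut(\Lambda^{\oplus l})$ we have $(\varphi,\dots,\varphi)\equiv(\varphi^l,1,\dots,1)\equiv1$. Lemma \ref{le:comm} gives $(b,\dots,b)\approx(b',\dots,b')$.

\emph{Step 4: orthogonal copies.} We now have a basis containing $r=kl$ copies of $L$, whose labels can be changed from $e$ to $e'$ while all other vectors are restored. Put $r$ new copies of $L$, labeled $e$, in front. Pair the $i$-th new copy with the $i$-th old copy through the identity, and make it orthogonal to everything else. Change the old labels to $e'$, and exchange them with the new ones. In total only the new labels have changed, so the old basis is the required tail.
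\end{proof}

\subsection{Realization of the tail}

\begin{lemma}\label{le:universal}
Every upper unitriangular integer matrix $(m_{ij})$ is the Gram matrix of a partial basis of $A_2^{\otimes N}$, for all large $N$.
\end{lemma}

\begin{proof}
The standard basis is indexed by the subsets of $\{1,\dots,N\}$, with $\chi(I,J)=1$ if $I\subset J$ and $0$ otherwise. So the incidence matrix of every finite poset is realized. In particular, a chain gives a partial basis $(z_i)$ with $\chi(z_i,z_j)=1$ for $i\leq j$. After changes of sign we also realize every simple quiver whose vertices are all sources or sinks, with $\chi(v,v')=-1$ for an arrow $v\to v'$.

If a set of vertices of such a quiver spans a tree, its sum is a vanishing vector. Indeed, move a leaf to the first or last place, apply induction to the other vertices, and mutate once more.

Start with arrows $p_i\to q_i$ and sets $T_i=\{p_i,q_i\}$. For $i<j$, repeat the following $|m_{ij}|$ times.
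\begin{itemize}
\item If $m_{ij}<0$, add a sink $v$ with arrows $p_i\to v$ and $p_j\to v$. Put $v$ in $T_j$.
\item If $m_{ij}>0$, add a source $v$ and a sink $v'$ with arrows $v\to v'$, $v\to q_i$ and $p_j\to v'$. Put both in $T_i$ and in $T_j$.
\end{itemize}
Each $T_i$ spans a tree, so its sum $x_i$ is vanishing. For $i<j$, the number $\chi(x_i,x_j)$ is $|T_i\cap T_j|$ minus the number of arrows from $T_i$ to $T_j$. This equals $m_{ij}$.

Label the block of $z_i$ by a basis that is equivalent to the standard one and contains $x_i$. Then $(x_i\otimes z_i)_i$ is the required partial basis. To increase $N$, tensor it with a basis vector of $A_2$.
\end{proof}

\begin{lemma}\label{le:tail}
Let $e$ have property \textup{(b)}, and let $(e,\dots,e,c)$ be an exceptional basis of a lattice containing $L^{\oplus r}$. There are a Seifert lattice $B$ with exceptional basis $(a_1,\dots,a_r,b)$ and a partial basis $\tilde c$ for $e\otimes b$, such that $(e\otimes a_1,\dots,e\otimes a_r,\tilde c)$ has the Gram matrix of $(e,\dots,e,c)$.
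\end{lemma}

\begin{proof}
For a Seifert lattice $Q$ with a chosen exceptional basis and a vanishing vector $y\in L\otimes Q$, put
\[
S(y)=\{(1\otimes\xi)y:\xi\in Q^*\}\subset L .
\]
Choose $(Q,y)$ such that $S(y)$ contains $e_1$ and is maximal.

Let $x=(1\otimes\xi)y$. Append to $Q$ a last basis vector $q$ with $\chi(\cdot,q)=\xi$. Mutating $(y,e_j\otimes q)$ shows that $y-\chi(x,e_j)\,e_j\otimes q$ is vanishing. By maximality, $\chi(x,e_j)e_j\in S(y)$. Placing $q$ first gives $\chi(e_j,x)e_j\in S(y)$ in the same way. So $S(y)$ is stable under all $s_{e_j}$, and property (b) gives $S(y)=L$.

Let $B$ consist of mutually orthogonal vectors $a_1,\dots,a_r$, followed by one copy $Q_s$ of $Q$ for each vector $c_s$. Let $\tilde c_s$ be the copy of $y$ in $L\otimes Q_s$.

If $\chi(a_i,\cdot)=\xi$ on $Q_s$, then $\chi(x\otimes a_i,\tilde c_s)=\chi(x,(1\otimes\xi)y)$. This can be any linear form in $x$, since $\chi$ is unimodular and $S(y)=L$. Finally, choose $\xi_0$ with $(1\otimes\xi_0)y=e_1$, and pair $Q_s$ with $Q_t$ by $\chi(c_s,c_t)\,\xi_0\otimes\xi_0$ for $s<t$. Then $\chi(\tilde c_s,\tilde c_t)=\chi(c_s,c_t)$.
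\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:bases}]
Take $r$ from Lemma \ref{le:stable}, and label each block $L\otimes a_I$ by $e$ or $e'$. The indices $I$ form a grid. Neighbors in the grid have pairing $1$, and they can be made consecutive by moving orthogonal blocks. So exchanges permute the labels arbitrarily. Hence the class of the basis depends only on the number $j$ of labels $e'$. Denote it by $[j]$.

Let $B$ be given by Lemma \ref{le:tail} for the tail of Lemma \ref{le:stable}. By Lemma \ref{le:universal}, $a$ is equivalent to a basis that begins with the basis of $B$. If at least $\operatorname{rank}B$ labels are $e$, we place them so that they arrive at these blocks. We then produce $\tilde c$, change $r$ labels to $e'$, and undo the other mutations. This gives $[j]=[j+r]$.

Symmetrically, $[j]=[j+r]$ as soon as $j$ exceeds a bound independent of $N$. For large $N$, one of the two cases applies to each $j=0,r,2r,\dots$ below the rank $2^{N+1}r$. Therefore $[0]=[2^{N+1}r]$.
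\end{proof}

\section{Construction of the topological equivalence}\label{s:homeo}

\subsection{The map germs}
Let $g$ be a weighted homogeneous isolated singularity on $\C^m$, with weights $0<w_i<1$ and Milnor number $\mu$. Fix a common denominator $\delta$ of the weights, and put $\rho_t(y)=(t^{\delta w_i}y_i)_i$. For a small generic linear form $\ell$, the polynomial $P=g+\ell$ has $\mu$ non-degenerate critical points, with distinct critical values.

Let $Q$ be either $P$ or a smooth function equal to $g$ outside a compact set. For $k\geq1$ define
\[
f_{Q,k}(x,y)=\big(x,\ x^{k\delta}Q(\rho_{x^k}^{-1}y)\big),\qquad f_{Q,k}(0,y)=(0,g(y)).
\]

\begin{lemma}\label{le:cusps}
The germ $f_{P,k}$ is polynomial, weighted homogeneous and finitely determined, and
\[
c(f_{P,k})=k\delta\mu\,\big(m-2\alpha(g)\big).
\]
\end{lemma}

\begin{proof}
Its second component is $g(y)+\sum_i\ell_i\,x^{k\delta(1-w_i)}y_i$. Over $x\neq0$ the map is isomorphic to $\operatorname{id}\times P$. For $x=0$ and $y\neq0$ it is a submersion. So it is finitely determined.

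In a stable perturbation with first component $x$, the cusps are the zeros, all simple, of the Hessian determinant in $y$ on the critical curve. On each of the $\mu$ branches of $\Sigma$ this determinant has order $k\delta\sum_i(1-2w_i)$. We conclude as in Lemma \ref{le:R}.
\end{proof}

\begin{proposition}\label{pr:homeo}
Let $m$ be large and divisible by $4$. Let $g,g'$ be weighted homogeneous isolated singularities on $\C^m$ with a common distinguished matrix, whose links are homotopy spheres. Take the same $\delta$ for both. Then $f_{P,k}$ and $f_{P',k}$ are topologically equivalent for some $k$.
\end{proposition}

The proof takes the rest of the section. Objects attached to $g'$ carry a prime.

\subsection{Cutting off the perturbation}\label{ss:cut}
Let $\|y\|$ be the weighted norm with $\|\rho_ty\|=|t|\,\|y\|$ whose unit sphere is the Euclidean one. Choose a closed disc $D\subset\C$ centered at $0$, over which $g$ restricts to a submersion on this sphere. Put
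\[
X=\{\|y\|\leq1\}\cap g^{-1}(D).
\]
The boundary of $X$ has two faces. The face $\partial_hX$ in the sphere is a bundle over $D$, whose fiber is the link $K$. The face $\partial_vX$ is a bundle over $\partial D$, whose fiber is the Milnor fiber $F$. The dimension of $F$ is $2\nu$, where $\nu=m-1$.

Fix a $\C^*$-invariant Riemannian metric on $\C^m\setminus0$. Call a diffeomorphism $\Theta$ of $\C^m$ \emph{small at infinity} if the distance from $y$ to $\Theta(y)$ tends to $0$ as $\|y\|\to\infty$. In that case $(t,y)\mapsto(t,\rho_t\Theta\rho_t^{-1}y)$ extends, by the identity on $t=0$, to a homeomorphism of $\C\times\C^m$. A compactly supported diffeomorphism $\psi$ of $\C$ gives a homeomorphism of the target in the same way. Hence
\begin{equation}\label{eq:replace}
Q_1=\psi\circ Q\circ\Theta^{-1}\quad\Longrightarrow\quad f_{Q,k}\text{ and }f_{Q_1,k}\text{ are topologically equivalent.}
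\end{equation}

Let $\beta$ be a cut-off function, equal to $1$ near $0$ and supported in the interior of $X$. Put $P_s=g+(1-s+s\beta)\ell$ for $0\leq s\leq1$. For small $\ell$, each $P_s$ is a submersion on the support of $1-\beta$. So there is a vector field $\xi_s$ with $dP_s(\xi_s)=(1-\beta)\ell$.

At infinity $dP_s$ grows like $\|y\|^\delta$, while $\ell=O(\|y\|^{\delta-1})$. So we can take $\xi_s$ tending to $0$, and its flow is small at infinity. By \eqref{eq:replace} we may replace $P$ by $P_1$, which equals $g$ near $\partial X$ and outside $X$. We replace $P'$ by $P_1'$ in the same way.

\subsection{The Lefschetz fibrations}

\begin{lemma}\label{le:lefschetz}
There are diffeomorphisms $\Phi:X\to X'$ and $\psi:D\to D$ with $P_1'\Phi=\psi P_1$, such that $\psi$ is the identity near $\partial D$.
\end{lemma}

\begin{proof}
Choose distinguished systems of paths that give the same matrix. The vanishing cycles are embeddings of the disc bundle of $T^*S^\nu$ into $F$ and $F'$. The fiber and the ordered isotopy classes of these embeddings determine the Lefschetz fibration \cite{Ka}. So we need a diffeomorphism $F\to F'$ that matches these classes.

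The fibers are handlebodies with one $0$-handle and $\mu$ handles of index $\nu$. The correspondence between the two bases preserves intersection numbers and normal bundles. By Wall's classification \cite{Wa62}, it is induced by an orientation-preserving diffeomorphism. By Haefliger's theorem \cite{Hae}, this diffeomorphism matches the parametrized spheres up to isotopy. The identifications of the $i$-th normal bundles then differ by a map $\gamma_i:(D^\nu,\partial D^\nu)\to(SO(\nu),1)$.

The vanishing cycles form a basis of $H_\nu(F)$. So we can choose the handles in such a way that the $i$-th sphere is isotopic to one that meets the $\nu$-handles only in the core of the $i$-th handle. The twist $(p,q)\mapsto(p,\gamma_i(p)^{\pm1}q)$ of that handle corrects the $i$-th embedding and does not affect the others.

This gives $\Phi$ and an orientation-preserving $\psi$. Both maps are fiber bundles near $\partial D$, so an isotopy makes $\psi$ the identity there.
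\end{proof}

We now remove $\psi$. Join it to the identity by an isotopy supported in the interior of $D$. On $\{\|y\|\geq1-\epsilon\}$, lift the generating vector field through $g$, using a homogeneous connection tangent to the weighted spheres. Cut the lift off in a collar where $\beta=0$.

The lift has size $O(\|y\|^{-\delta})$. So its time-one map $\Theta$ is small at infinity, and it preserves $X$. The function $Q=\psi P_1\Theta^{-1}$ equals $g$ on $\partial X$ and outside $X$. Put $Q'=P_1'$, and rename $\Phi\Theta^{-1}$ as $\Phi$. Then
\[
Q'\circ\Phi=Q\quad\text{on }X .
\]
By \eqref{eq:replace} it remains to compare $f_{Q,k}$ and $f_{Q',k}$.

\subsection{The two circle actions}
Let $\mathcal G$ be the group of homeomorphisms of $\partial X$ that preserve $g$ and restrict to diffeomorphisms of both faces. Restriction to $\partial_hX$ is a fibration of $\mathcal G$ over a space homotopy equivalent to $\Diff(K)$. Its fiber is the group of fiberwise diffeomorphisms of $\partial_vX$ that fix the boundary. This group in turn fibers over $\Diff_\partial(F)$, with fiber $\Omega\Diff_\partial(F)$. By Lemma \ref{le:torsion}, $\pi_1\mathcal G$ is a torsion group.

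The map $\Phi$ need not be equivariant. Its failure to be so is the loop
\[
\gamma(\theta)=\Phi^{-1}\rho'_\theta\,\Phi\,\rho_\theta^{-1}\big|_{\partial X}\in\mathcal G,\qquad|\theta|=1 .
\]
Choose $k$ such that $\theta\mapsto\gamma(\theta^k)$ is null-homotopic. Let $\gamma_r$, $r\geq1$, be a family of loops in $\mathcal G$ with $\gamma_1(\theta)=\gamma(\theta^k)$ and $\gamma_r(\theta)=\operatorname{id}$ for $r\geq2$.

The sets $\rho_r(\partial X)$, $r>1$, partition $\C^m\setminus X$. Define a homeomorphism $H_\theta$ of $\C^m$ by
\[
H_\theta=\begin{cases}
\rho'_{\theta^k}\,\Phi\,\rho_{\theta^k}^{-1}&\text{on }X,\\[2pt]
\rho'_r\,\Phi\,\gamma_r(\theta)\,\rho_r^{-1}&\text{on }\rho_r(\partial X),\ r\geq1 .
\end{cases}
\]
The two formulas agree on $\partial X$. For $x=|x|\theta\neq0$ put
\[
H(x,y)=\big(x,\ \rho'_{|x|^k}\,H_\theta\,\rho_{|x|^k}^{-1}(y)\big).
\]
Then $f_{Q',k}\circ H=f_{Q,k}$. For $y\in\rho_{|x|^k}(X)$ this follows from $Q'\Phi=Q$. Elsewhere the second components are $g$ and $g'$, and $\mathcal G$ preserves $g$.

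For $y\notin\rho_{2|x|^k}(X)$, the map $H$ is the conical extension of $\Phi|_{\partial X}$, which does not depend on $x$. So $H$ extends over $x=0$. The extension is a bijection that maps $\{|x|^k\leq r\}\times\rho_r(X)$ onto $\{|x|^k\leq r\}\times\rho'_r(X')$ for every $r>0$. Hence it is a homeomorphism at the origin too. This proves Proposition \ref{pr:homeo}. \qed

\section{Main theorem}\label{s:main}

\begin{proof}[Proof of Theorem \ref{th:B}]
Identify the Seifert lattices of $g$ and $g'$, and apply Proposition \ref{pr:bases} to a distinguished basis of each. Put
\[
h=z_0^{2r+1}+z_1^3+\dots+z_N^3+u^p+v^q .
\]
Choose $N$ large and such that the total number $m$ of variables is divisible by $4$. Let $p\neq q$ be primes that divide neither $6(2r+1)$ nor the denominators of the weights of $g$ and $g'$.

By Proposition \ref{pr:bases} and fact (c), $g+h$ and $g'+h$ have a common distinguished matrix. All their monodromy eigenvalues have order divisible by $pq$. So the characteristic polynomials take the value $1$ at $1$, and the links are homotopy spheres \cite{Mi}.

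Proposition \ref{pr:homeo} now gives topologically equivalent germs $f,f'$ with the stated fibers. Let $\mu$ be the common Milnor number of $g+h$ and $g'+h$. By Lemma \ref{le:cusps},
\[
c(f)-c(f')=2k\delta\mu\,\big(\alpha(g')-\alpha(g)\big).\qedhere
\]
\end{proof}

We now state what we use from \cite{OAI}. Put $a=3^{11}$, and let $b$ run over the integers $0<b<a/2$ prime to $3$. A \emph{relation} is a family of integers $(e_b)$ with
\begin{equation}\label{eq:rel}
\prod_b\Big(\frac{a-b}{b}\Big)^{e_b}=1,\qquad
\prod_b\Big(\frac{(2a+b)(2a-b)}{(3a-b)(a+b)}\Big)^{e_b}=1 .
\end{equation}
After taking valuations at all primes, this is a finite homogeneous linear system.

\begin{theorem}[{\cite[Section 3 and the proof of Theorem 1.1]{OAI}}]\label{th:oai}
There is a relation with $\sum e_b>0$. Any such relation yields weighted homogeneous isolated singularities $g,g'$ in the same number of variables, of multiplicities $2$ and $3$, with isomorphic integral Seifert forms. Apart from weights equal to $1/2$, the multiset of weights of $g'$ minus that of $g$ is a positive multiple of
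\[
\sum_be_b\Big(\Big[\frac ba\Big]-\Big[\frac b{3a}\Big]+\Big[\frac{a-b}{3a}\Big]+\Big[\frac{a+b}{3a}\Big]\Big).
\]
\end{theorem}

\begin{proof}[Proof of Corollary \ref{co:C}]
Apply Theorem \ref{th:B} to these polynomials. Adding $h$ does not change the multiplicities $2$ and $3$.
\end{proof}

The hypothesis of Corollary \ref{co:D} is the solvability of
\begin{equation}\label{eq:R}
(e_b)\text{ satisfies \eqref{eq:rel}}\qquad\text{and}\qquad\sum_be_b\,(a-2b)\neq0 .\tag{R}
\end{equation}

\begin{proof}[Proof of Corollary \ref{co:D}]
By \eqref{eq:R} and Theorem \ref{th:oai}, neither $\sum e_b(a-2b)$ nor $\sum e_b$ vanishes identically on the lattice of relations. So some relation has $\sum e_b(a-2b)\neq0$ and $\sum e_b>0$. Let $g,g'$ be the corresponding polynomials.

The function $1-2w$ vanishes at $w=1/2$. Its signed sum over the four weights attached to $b$ is $\frac{2}{3a}(a-2b)$. Hence $\alpha(g)\neq\alpha(g')$. The result follows from Theorem \ref{th:B} and Lemma \ref{le:formulas}.
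\end{proof}

\begin{remark}
In \cite{OAI} the system \eqref{eq:rel} is restricted to $896$ unknowns, which leaves $867$ equations. It is verified there that adding a row of ones gives rank $868$. So these unknowns carry a lattice of relations of rank $29$. Condition \eqref{eq:R} holds if the row $(a-2b)_b$ also gives rank $868$. We know of no reason for this row to vanish on the whole lattice, but we have not checked that it does not.
\end{remark}

\section{An example with singular source}\label{s:ex}

Mond and Montaldi \cite{MM} extended $\mu_\Delta$ to finitely determined germs on isolated complete intersection singularities. For such a germ $f:(W,0)\to(\C^2,0)$ on a surface, \cite[Section 3]{NOT} gives
\[
c=\mu(\Sigma)-\mu(W)+\deg f-2,\qquad 2c+2d=\mu(\Delta)-\mu(\Sigma),\qquad\mu_\Delta=d+\mu(\Sigma).
\]

\begin{example}\label{ex:icis}
Let $W\subset\C^4$ and $W'\subset\C^5$ be the cones over smooth complete intersection curves of multidegrees $(6,6)$ and $(2,2,9)$. Let $f,f'$ be generic linear projections to $\C^2$.

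Both curves have degree $36$ and canonical bundle $\mathcal O(8)$. So $f$ and $f'$ are cones over connected simple coverings of $\mathbb P^1$ of degree $36$, with $360$ branch points. By the Clebsch--Hurwitz theorem, the two coverings are equivalent over an orientation-preserving homeomorphism of $\mathbb P^1$. This homeomorphism lifts to $\mathcal O(-1)$ and to its pull-backs. Contracting the zero sections shows that $f$ and $f'$ are topologically equivalent.

The Milnor fiber of a homogeneous complete intersection of dimension $s$ and degrees $d_i$ in $\C^N$ has Euler characteristic $\prod d_i$ times the coefficient of $t^s$ in $(1+t)^N/\prod(1+d_it)$. In both cases $\Sigma$ is cut out by one further equation of degree $10$. This gives $\mu(\Sigma)=6481$ for both, and $\mu(\Delta)=359^2$. The remaining numbers differ:
\[
\begin{array}{lcccc}\hline
\text{multidegree}&\mu(W)&c&d&\mu_\Delta\\\hline
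(6,6)&2375&4140&57060&63541\\
(2,2,9)&2663&3852&57348&63829\\\hline
\end{array}
\]
So for complete intersection sources, none of $c$, $d$, $\mu_\Delta$ is a topological invariant.
\end{example}

\begin{thebibliography}{AGV88}

\bibitem[AGV88]{AGV} V.~I. Arnold, S.~M. Gusein-Zade and A.~N. Varchenko. \emph{Singularities of differentiable maps, Vol. II}. Birkh\"auser, 1988.

\bibitem[Aur05]{Au} D.~Auroux. A stable classification of Lefschetz fibrations. \emph{Geom. Topol.} 9 (2005).

\bibitem[BHV08]{BHV} B.~Bekka, P.~de la Harpe and A.~Valette. \emph{Kazhdan's property (T)}. Cambridge Univ. Press, 2008.

\bibitem[Bor74]{Bo} A.~Borel. Stable real cohomology of arithmetic groups. \emph{Ann. Sci. \'Ecole Norm. Sup.} 7 (1974).

\bibitem[DM91]{DM} J.~Damon and D.~Mond. $\mathcal A$-codimension and the vanishing topology of discriminants. \emph{Invent. Math.} 106 (1991).

\bibitem[Ebe19]{Eb} W.~Ebeling. Distinguished bases and monodromy of complex hypersurface singularities. arXiv:1905.12435.

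\bibitem[FH78]{FH} F.~T. Farrell and W.~C. Hsiang. On the rational homotopy groups of the diffeomorphism groups of discs, spheres and aspherical manifolds. \emph{Proc. Sympos. Pure Math.} 32, Part 1 (1978).

\bibitem[FI87]{FI} T.~Fukuda and G.~Ishikawa. On the number of cusps of stable perturbations of a plane-to-plane singularity. \emph{Tokyo J. Math.} 10 (1987).

\bibitem[FPS22]{FPS} J.~Fern\'andez de Bobadilla, G.~Pe\~nafort Sanchis and J.~E. Sampaio. Topological invariants and Milnor fibre for $\mathcal A$-finite germs $\C^2\to\C^3$. \emph{Dalat Univ. J. Sci.} 12 (2022).

\bibitem[FV91]{FV} M.~Fried and H.~V\"olklein. The inverse Galois problem and rational points on moduli spaces. \emph{Math. Ann.} 290 (1991).

\bibitem[GHS09]{GHS} V.~Gritsenko, K.~Hulek and G.~K. Sankaran. Abelianisation of orthogonal groups and the fundamental group of modular varieties. \emph{J. Algebra} 322 (2009).

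\bibitem[GM91]{GM} T.~Gaffney and D.~Mond. Cusps and double folds of germs of analytic maps $\C^2\to\C^2$. \emph{J. London Math. Soc.} 43 (1991).

\bibitem[Hae61]{Hae} A.~Haefliger. Plongements diff\'erentiables de vari\'et\'es dans vari\'et\'es. \emph{Comment. Math. Helv.} 36 (1961).

\bibitem[Hat78]{Ha} A.~Hatcher. Concordance spaces, higher simple-homotopy theory, and applications. \emph{Proc. Sympos. Pure Math.} 32, Part 1 (1978).

\bibitem[Igu88]{Ig} K.~Igusa. The stability theorem for smooth pseudoisotopies. \emph{$K$-Theory} 2 (1988).

\bibitem[Kas80]{Ka} A.~Kas. On the handlebody decomposition associated to a Lefschetz fibration. \emph{Pacific J. Math.} 89 (1980).

\bibitem[Mil68]{Mi} J.~Milnor. \emph{Singular points of complex hypersurfaces}. Princeton Univ. Press, 1968.

\bibitem[MM94]{MM} D.~Mond and J.~Montaldi. Deformations of maps on complete intersections, Damon's $\mathcal K_V$-equivalence and bifurcations. In \emph{Singularities (Lille, 1991)}, Cambridge Univ. Press, 1994.

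\bibitem[MN20]{MN} D.~Mond and J.~J. Nu\~no-Ballesteros. \emph{Singularities of mappings}. Springer, 2020.

\bibitem[NOT15]{NOT} J.~J. Nu\~no-Ballesteros, B.~Or\'efice-Okamoto and J.~N. Tomazella. Equisingularity of map germs from a surface to the plane. arXiv:1507.01483.

\bibitem[NP15]{NP} A.~N\'emethi and G.~Pint\'er. Immersions associated with holomorphic germs. \emph{Comment. Math. Helv.} 90 (2015).

\bibitem[OAI26]{OAI} OpenAI. Ambiently homeomorphic isolated hypersurfaces of multiplicities two and three. Preprint, September 2026, github.com/openai/math.

\bibitem[PS21]{PS} P.~Portilla Cuadrado and N.~Salter. Vanishing cycles, plane curve singularities and framed mapping class groups. \emph{Geom. Topol.} 25 (2021).

\bibitem[Wal62]{Wa62} C.~T.~C. Wall. Classification of $(n-1)$-connected $2n$-manifolds. \emph{Ann. of Math.} 75 (1962).

\bibitem[Wal70]{Wa70} C.~T.~C. Wall. \emph{Surgery on compact manifolds}. Academic Press, 1970.

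\bibitem[Wld78]{Wd} F.~Waldhausen. Algebraic $K$-theory of topological spaces I. \emph{Proc. Sympos. Pure Math.} 32, Part 1 (1978).

\end{thebibliography}
\end{document}
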